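\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{\Large Nearly Tight Query Bounds for Deterministic Approximation\\
of Random Walks in Graphs of Unbounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A consistently labelled $2$-regular digraph of unknown size has two marked vertices $u$ and $v$. A deterministic algorithm may name sequences of $n$ edge labels, and learns for each one whether it leads from $u$ to $v$. How many such queries does it need to estimate, to within $\pm\ep$, the probability that a random sequence does so? Pyne and Vadhan (SOSA 2022) showed that $\poly(n/\ep)$ nonadaptive queries suffice.

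We determine the answer up to a factor of $O(\log(1/\ep))$. There is an adaptive algorithm making $O(n\ep^{-2}\log(1/\ep))$ queries, and $\Omega(n/\ep^2)$ queries are necessary whenever $2^{-n/4}\le\ep\le1/800$. We also give a nonadaptive algorithm making $\tO(\min\{n^2/\ep^2,\,n/\ep^{10}\})$ queries. Thus each of the two optimal exponents can be attained without adaptivity, although we do not attain both at once.

With $a$ target vertices, $\tO((na/\ep)^2)$ nonadaptive queries suffice. Here the exponents of $n$ and $1/\ep$ are both optimal. In particular, for $a=n^{\Omega(1)}$ even adaptive algorithms with constant error need $n^{2-o(1)}$ queries. As in the work of Pyne and Vadhan, our query sets are not explicit.
\end{abstract}

\section{Introduction}

Let $G$ be a $2$-regular digraph that is \emph{consistently labelled}: for each $\sigma\in\zo$, following the edges with label $\sigma$ permutes the vertices. We wish to estimate the probability that an $n$-step random walk from a vertex $u$ ends at a vertex $v$. Our only access to $G$ is an oracle that tells us whether a given string in $\zo^n$ leads from $u$ to $v$. With randomness, $O(1/\ep^2)$ queries give error $\ep$. Without randomness the problem is more delicate, because the graph may be chosen after the queries and may be far larger than their number.

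Pyne and Vadhan~\cite{PV22} proved that $\poly(n/\ep)$ deterministic queries suffice for graphs of every size. This paper identifies the polynomial: up to a logarithmic factor, it is $n/\ep^2$. We also show that the exponent of $n$ rises from $1$ to $2$ when $v$ is replaced by a set of $n^{\Omega(1)}$ vertices. We state the results in terms of branching programs.

\subsection{Ordered Branching Programs}

\begin{definition}
An \textbf{ordered branching program} $B$ of length $n$ has layers of vertices $V_0,\dots,V_n$, a start state $v_0\in V_0$, and a set of accept states in $V_n$. Every vertex of $V_{i-1}$ has two edges into $V_i$, labelled $0$ and $1$. We write $B[v,y]$ for the vertex reached from $v$ by following the string $y$. We set $B(x)=1$ if $B[v_0,x]$ is an accept state, and $B(x)=0$ otherwise. The \textbf{width} is $\max_i|V_i|$. In a \textbf{permutation branching program}, the edges with each label form a bijection between consecutive layers.
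\end{definition}

Let $\F_{n,a}$ be the class of permutation branching programs of length $n$ and arbitrary width with at most $a$ accept states. Write $\E[B]$ for the probability that $B$ accepts a uniform input. The walk problem is the problem of estimating $\E[B]$ for $B\in\F_{n,1}$. A graph becomes a program by taking $n+1$ copies of its vertex set, and a program becomes a graph by matching its last layer to its first.

\begin{definition}[\cite{CH22,PV22}]
A \textbf{deterministic $\ep$-sampler} for $\F_{n,a}$ is a deterministic algorithm that queries the function computed by an unknown $B\in\F_{n,a}$ and outputs a number within $\ep$ of $\E[B]$. It is \textbf{nonadaptive} if its queries do not depend on the answers.
\end{definition}

Hoza, Pyne, and Vadhan~\cite{HPV21} introduced the class $\F_{n,1}$. They showed that samplers which average their answers, i.e.\ pseudorandom generators, need $\exp(\widetilde\Omega(\log n\log(1/\ep)))$ queries. Weighted averages do better~\cite{PV21,CHLTW23,CW26}. The best explicit bound we know of, due to Cheng and Wu~\cite{CW26}, is
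\[
\exp\Big(O\big(\log n\cdot(\log\log n+\sqrt{\log(1/\ep)})+\log(1/\ep)\big)\Big).
\]
The recently announced proof that $\mathbf{L}=\mathbf{BPL}$~\cite{OAI26} concerns algorithms that are given the program itself, rather than an oracle.

To our knowledge, the only polynomial bound in the query model is that of Pyne and Vadhan~\cite{PV22}, who gave a non-explicit nonadaptive sampler for $\F_{n,a}$ with $\poly(na/\ep)$ queries. They did not optimize the polynomial. Applied to the standard non-explicit samplers for bounded width, their reduction gives $\tO(n^{15}a^7/\ep^8)$. The lower bound recorded in~\cite{HPV21,PV22} is $\Omega(n+a/\ep)$.

\subsection{Our Contribution}

Throughout, $0<\ep\le1/2$, and $\tO$ hides factors polylogarithmic in $na/\ep$. Our main result gives nearly matching bounds for a single accept state.

\begin{theorem}\label{thm:main}
There is a deterministic $\ep$-sampler for $\F_{n,1}$ that makes $O(n\ep^{-2}\log(1/\ep))$ queries. If $2^{-n/4}\le\ep\le1/800$, then every deterministic $\ep$-sampler for $\F_{n,1}$ makes $\Omega(n/\ep^2)$ queries.
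\end{theorem}

This sampler is adaptive. Either one of its exponents can be matched by a nonadaptive sampler.

\begin{theorem}\label{thm:nonadaptive}
There is a nonadaptive deterministic $\ep$-sampler for $\F_{n,1}$ that makes
\[
\min\{n^2/\ep^2,\;n/\ep^{10}\}\cdot\polylog(n/\ep)
\]
queries.
\end{theorem}

A nearly linear dependence on $n$ is impossible when there are many accept states.

\begin{theorem}\label{thm:many}
There is a nonadaptive deterministic $\ep$-sampler for $\F_{n,a}$ that makes $O((na/\ep)^2\log^2(na/\ep))$ queries. Conversely, for every $\gamma>0$ there is $c>0$ such that the following hold.
\begin{enumerate}
\item If $a\ge n^\gamma$, then every deterministic $\frac18$-sampler for $\F_{n,a}$ makes at least $cn^{2-\gamma}$ queries.
\item If $\ep\le1/1200$, $a\ge(n/\ep)^\gamma$ and $a/\ep\le2^{n/10}$, then every nonadaptive deterministic $\ep$-sampler for $\F_{n,a}$ makes at least $c(n^2a/\ep^2)^{1-\gamma}$ queries.
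\end{enumerate}
\end{theorem}

Programs of \emph{width} $a$ have samplers with $\tO(na/\ep^2)$ queries (Appendix~\ref{app:random}). So when $a$ is a small power of $n$, dropping the width bound costs a factor of almost $n$. The table summarizes the bounds, omitting logarithmic factors and the conditions on the parameters.

\begin{center}
\begin{tabular}{c|c|c|c|c}
Accept states & Queries & Upper bound & Lower bound & Reference\\\hline
$a$ & Nonadaptive & $\poly(na/\ep)$ & $n+a/\ep$ & \cite{HPV21,PV22}\\
$1$ & Adaptive & $n/\ep^2$ & $n/\ep^2$ & Theorem~\ref{thm:main}\\
$1$ & Nonadaptive & $\min\{n^2/\ep^2,n/\ep^{10}\}$ & $n/\ep^2$ & Theorem~\ref{thm:nonadaptive}\\
$a$ & Nonadaptive & $n^2a^2/\ep^2$ & $(n^2a/\ep^2)^{1-\gamma}$ & Theorem~\ref{thm:many}
\end{tabular}
\end{center}

Each of our samplers uses a set of strings obtained by the probabilistic method. Given that set, the samplers of Theorems~\ref{thm:main} and~\ref{thm:nonadaptive} run in polynomial time. We do not give an explicit construction. We also leave open whether $\tO(n/\ep^2)$ nonadaptive queries suffice for $\F_{n,1}$, and what the correct exponent of $a$ is.

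\subsection{Proof Overview}

As in~\cite{PV22}, the basic fact is that a fixed suffix is accepted from at most $a$ vertices of a layer.

\paragraph{Adaptive queries.}
When $a=1$, an accepted suffix identifies a vertex, so one query tests whether two prefixes lead to the same place. This is the principle behind Angluin's inference of reversible automata~\cite{Ang82}. We use it to simulate the random walk layer by layer. The frequent-elements rule of Misra and Gries~\cite{MG82} lets us keep only $O(1/\ep)$ vertices per layer, with a total error that does not grow with $n$. A single hitting set supplies the suffixes.

\paragraph{Nonadaptive queries.}
We choose the queries so that a program $B'$ which accepts all the queries accepted by $B$ must accept almost everything accepted by $B$. For the quadratic bound, we attach many random prefixes to a common suffix. This is a sparse version of the hybrid queries of~\cite{PV22}.

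For the nearly linear bound, each query has to test many layers at once. We build a map from $B$ to $B'$, first on layers $0$ and $n$, then on layer $n/2$, and so on. An accepted query cannot violate this map on exactly one block. Hence violations that are rare enough to be isolated must be much rarer still, as in the peeling decoder for erasure codes~\cite{LMSS01}. This lets us pass gradually to shorter blocks without accumulating error. We use the weight argument of Braverman, Rao, Raz, and Yehudayoff~\cite{BRRY14}, and, like Cohen, Doron, and Goldgraber~\cite{CDG26}, we run the program in both directions.

\paragraph{Lower bounds.}
Hoza, Pyne, and Vadhan~\cite{HPV21} evade $n-1$ queries with a parity of input bits. We use a parity of the \emph{edges} traversed in a program of width about $1/\ep$. For many accept states, we build a program that memorizes a short piece of its input and later forgets it. Forgetting is possible only on the queries, whose later bits are predictable, and it works for all but about a $1/n$ fraction of them.

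\subsection{Organization}

Section~\ref{sec:prune} gives two ways to reduce width. Section~\ref{sec:adaptive} constructs the adaptive sampler, and Sections~\ref{sec:stars} and~\ref{sec:pools} construct the nonadaptive query sets. Section~\ref{sec:lower} builds the programs used in the lower bounds. Section~\ref{sec:together} derives the three theorems.

\section{Light Vertices Can Be Discarded}\label{sec:prune}

A \textbf{partial program} is an ordered branching program from which vertices and edges may be missing. It rejects any input whose path is cut off. It is a \textbf{partial permutation program} if no vertex has two incoming edges with the same label. An \textbf{idle strand} is a sequence of vertices in consecutive layers, each joined to the next by edges of both labels.

A partial permutation program with $a$ accept states computes a function in $\F_{n,a}$. To see this, pad the layers to equal size and add edges to complete the bijections. Then attach a counter modulo $n+1$ that counts the added edges used, and accept only when the counter is $0$.

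For a vertex $v$ of a partial permutation program, let $p(v)$ be the probability that a uniform input reaches $v$. Let $q(v)$ be the probability that a uniform suffix is accepted from $v$. In every layer,
\begin{equation}\label{eq:sums}
\sum_v p(v)\le1\qquad\text{and}\qquad\sum_v q(v)\le a.
\end{equation}
The next lemma is a form of the pruning used in~\cite{HPV21,BHPP22,PV22}.

\begin{lemma}\label{lem:prune}
Let $C$ be a partial permutation program with at most $a$ accept states. Deleting all vertices with $q(v)<\delta$ leaves width at most $a/\delta$ and lowers $\E[C]$ by at most $\delta$. If $a=1$, deleting all vertices with $\min\{p(v),q(v)\}<\delta$ lowers $\E[C]$ by at most $2\delta$.
\end{lemma}
\begin{proof}
The width bound follows from~\eqref{eq:sums}. Conditioned on the first vertex with $q(v)<\delta$ that an input visits, the input is accepted with probability less than $\delta$. When $a=1$, reversing all edges gives a partial permutation program with the same accepting paths and with $p$ and $q$ exchanged. So the vertices with $p(v)<\delta$ also account for at most $\delta$.
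\end{proof}

The second tool is due to Misra and Gries~\cite{MG82}. To \textbf{$w$-truncate} a nonnegative vector $r$, let $\tau$ be its $(w+1)$st largest entry (or $0$ if there is none), and replace each $r(v)$ by $\max\{r(v)-\tau,0\}$. At most $w$ entries stay positive, each entry loses at most $\tau$, and the total loss is at least $w\tau$. So if a process starts with mass $1$ and never creates mass, the thresholds of its $w$-truncations satisfy
\begin{equation}\label{eq:mg}
\sum_i\tau_i\le1/w.
\end{equation}

\section{Accepted Walks Give Equality Tests}\label{sec:adaptive}

\begin{proposition}\label{prop:adaptive}
There is a deterministic $\ep$-sampler for $\F_{n,1}$ with $O(n\ep^{-2}\log(1/\ep))$ queries.
\end{proposition}
\begin{proof}
Let $w=\lceil3/\ep\rceil$. Consider the sets $\{x:C(x)=G(x)=1\}$, where $C$ and $G$ are partial programs of width at most $w+1$. By Lemma~\ref{lem:random}, some set $S$ of $O(nw\log(w)/\ep)$ strings meets all of these sets that have density at least $\ep/3$. The sampler first queries all of $S$.

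It then builds a subprogram $K$ of $B$, one layer at a time, with at most $w$ vertices per layer. A vertex $v$ of $K$ is stored as a prefix $x_v$ that leads to it, together with a mass $r(v)>0$. Layer $0$ consists of $v_0$, with mass $1$. Layer $i$ is built as follows.
\begin{enumerate}
\item Let $v$ be in layer $i-1$ of $K$. Call the edge $(v,\sigma)$ \emph{witnessed} if some accepted $z\in S$ follows $K$ to $v$ and has $z_i=\sigma$. In that case put $y_{v,\sigma}=z_{i+1..n}$ for one such $z$.
\item Determine which witnessed edges have the same head. The suffix $y_{v,\sigma}$ is accepted from the head of $(v,\sigma)$ and from no other vertex. So $(v',\sigma')$ has the same head if and only if $B(x_{v'}\,\sigma'\,y_{v,\sigma})=1$.
\item Send mass $r(v)/2$ along each witnessed edge $(v,\sigma)$, and $w$-truncate the resulting vector, with threshold $\tau_i$. Add to $K$ the vertices that still have positive mass and the witnessed edges into them.
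\end{enumerate}
The output is the total mass in layer $n$. Step 2 uses at most $4w^2$ queries per layer, so the number of queries is as claimed. Given $S$, the running time is polynomial.

Let $q$ refer to $B$, and consider $\sum_v r(v)q(v)$ in successive layers. In layer $0$ it equals $\E[B]$. In layer $n$ it equals the output, since witnessed edges into that layer end at the accept state. It changes only through two kinds of loss.

First, the truncation in layer $i$ lowers the sum by at most $\tau_i$, by~\eqref{eq:sums}. These losses total at most $1/w\le\ep/3$, by~\eqref{eq:mg}.

Second, an unwitnessed edge $(v,\sigma)$ loses $r(v)q(B[v,\sigma])/2$. Let $G$ accept the strings that follow $K$ until they take an unwitnessed edge. It consists of $K$ and one idle strand, so it has width at most $w+1$. By induction, $r(v)$ is at most the probability of following $K$ to $v$. Hence the losses of the second kind total at most $\Pr[G=B=1]$.

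By the definition of a witnessed edge, no string of $S$ is accepted by both $G$ and $B$. Let $C$ be $B$ with the vertices satisfying $q(v)<\ep/3$ deleted. It has width at most $w$, so the choice of $S$ gives $\Pr[G=C=1]<\ep/3$. By Lemma~\ref{lem:prune}, $\Pr[G=B=1]\le2\ep/3$. The output therefore lies in $[\E[B]-\ep,\E[B]]$.
\end{proof}

\section{Shared Suffixes Force Agreement}\label{sec:stars}

Both nonadaptive query sets will have the following property.

\begin{definition}
A set $Q\subseteq\zo^n$ is \textbf{$\ep$-forcing} for $\F_{n,a}$ if the following holds for all $B,B'\in\F_{n,a}$. If $B'$ accepts every string of $Q$ that $B$ accepts, then $\Pr[B=1,\,B'=0]\le\ep$.
\end{definition}

\begin{lemma}\label{lem:forcing}
If $Q$ is $\ep$-forcing for $\F_{n,a}$, then there is a nonadaptive deterministic $\ep$-sampler for $\F_{n,a}$ with query set $Q$. For $a=1$ it runs in time $\poly(n,|Q|)$, given $Q$.
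\end{lemma}
\begin{proof}
Output $\E[B']$ for any $B'\in\F_{n,a}$ consistent with the answers. Applying the forcing property in both directions gives $|\E[B]-\E[B']|\le\ep$.

For $a=1$ we can find $B'$ by folding~\cite{Ang82,Sta83}. Take a start state and an accept state, and join them by a separate path for each accepted query. While two distinct edges with the same label share a head or a tail, identify them and their endpoints. Since $B$ is a permutation program, the natural map from this graph into $B$ survives each identification. The result is a partial permutation program $B'\le B$ that accepts every accepted query. Dynamic programming computes $\E[B']$.
\end{proof}

\begin{proposition}\label{prop:stars}
There is a $3\ep$-forcing set for $\F_{n,a}$ of size $O((na/\ep)^2\log^2(na/\ep))$.
\end{proposition}
\begin{proof}
Let $w=\lceil64a/\ep\rceil$. Let $M=\Theta(na^2\ep^{-2}\log(a/\ep))$ be a power of two, with a sufficiently large implied constant. A \emph{star of type $(i,b)$} consists of the strings $x^1y,\dots,x^by$, where $x^1,\dots,x^b\in\zo^i$ and $y\in\zo^{n-i}$ are independent and uniform. For every $i\in[n]$ and $b\in\{1,2,4,\dots,M\}$, put $M/b$ independent stars of type $(i,b)$ into $Q$. Then $|Q|\le nM(1+\log M)$.

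Let $C$ and $G$ be partial programs of width at most $2w$. A star \emph{exposes} $(C,G)$ if one of the following holds.
\begin{itemize}
\item One of its strings is accepted by both $C$ and $G$.
\item The prefixes $x^j$ with $C(x^jy)=1$ reach more than $a$ distinct vertices in layer $i$ of $G$.
\end{itemize}
Let $\Lambda(C,G)$ be the expected number of exposing stars. The probability that there is none is at most $e^{-\Lambda(C,G)}$, and there are $2^{O(nw\log w)}$ pairs $(C,G)$. So we can fix $Q$ such that every pair with $\Lambda(C,G)\ge M\ep/(128a)$ is exposed.

Suppose $B'$ accepts every string of $Q$ that $B$ accepts, but $\Pr[B=1,B'=0]>3\ep$. Let $C$ be $B$ with the vertices satisfying $q(v)<\ep$ deleted. By Lemma~\ref{lem:prune}, $C$ has width at most $w$ and $\Pr[C=1,B'=0]>2\ep$.

Propagate the distribution of the uniform walk through $B'$, and $w$-truncate it in each layer $i$, with threshold $\tau_i$. Let $G$ be the subprogram of $B'$ induced by the vertices that have positive mass before truncation. It has width at most $2w$. Let its accept states be those of its final vertices that \emph{reject} in $B'$.

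No star of $Q$ exposes $(C,G)$. Indeed, $B'$ accepts every query that $C$ accepts, and it accepts a fixed suffix from at most $a$ vertices. We obtain a contradiction by showing that $\Lambda(C,G)\ge M\ep/(128a)$.

View truncation as stopping the walk at random, with a probability that depends only on its current vertex. Until it stops, the walk stays in $G$. It stops at any given vertex of layer $i$ with probability at most $\tau_i$. Let $\gamma_i$ be the probability that it stops in layer $i$ and that $C$ accepts the whole input. If $\sum_i\gamma_i<\ep$, then $\Pr[C=G=1]>\ep$, and the stars of type $(1,1)$ give $\Lambda(C,G)\ge M\ep$. So assume $\sum_i\gamma_i\ge\ep$.

Fix $i$ and a suffix $y$. For $v$ in layer $i$ of $G$, let $z_v$ be the probability that a uniform $x\in\zo^i$ follows $G$ to $v$ and satisfies $C(xy)=1$. Put
\[
Y=Y_i(y)=\sum_v\min\{z_v,\tau_i\}\le1.
\]
Stopping in layer $i$ is independent of the suffix, so $\E_y[Y_i(y)]\ge\gamma_i$.

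Suppose that $Y\ge16a(\tau_i+1/M)$. Let $b_0=16a/Y$, and let $b$ be the least power of two that is at least $b_0$. Then $b\le M$, $b<2b_0$ and $b_0\tau_i\le1$. In a star of type $(i,b)$ with suffix $y$, let $X$ be the number of distinct vertices counted in the second condition above. We have
\[
\E[X]=\sum_v\big(1-(1-z_v)^b\big)\ge\frac12\sum_v\min\{bz_v,1\}\ge\frac{b_0Y}{2}=8a.
\]
The indicators of different vertices are negatively correlated, since $(1-z_v-z_{v'})^b\le(1-z_v)^b(1-z_{v'})^b$. So the variance of $X$ is at most $\E[X]$, and Chebyshev's inequality gives $\Pr[X\le a]\le4/\E[X]\le1/2$. There are $M/b\ge MY/(32a)$ stars of this type. Averaging over $y$ and summing over $i$,
\[
\Lambda(C,G)\ge\frac{M}{64a}\sum_{i=1}^n\Big(\gamma_i-16a\big(\tau_i+\tfrac1M\big)\Big)
\ge\frac{M}{64a}\Big(\ep-\frac{16a}{w}-\frac{16an}{M}\Big)\ge\frac{M\ep}{128a},
\]
where we used~\eqref{eq:mg} and $M\ge64an/\ep$.
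\end{proof}

\section{Block Pools Give Forcing Sets of Nearly Linear Size}\label{sec:pools}

\begin{proposition}\label{prop:pools}
There is an $\ep$-forcing set for $\F_{n,1}$ of size $n\ep^{-10}\polylog(n/\ep)$.
\end{proposition}

The queries will be concatenations of blocks drawn from small pools. We first show that the errors of the blocks do not add up with their number. This is the weight argument of~\cite{BRRY14}, adapted to partial programs. A distribution \emph{$\eta$-fools} a program if the acceptance probability under it is within $\eta$ of the acceptance probability under the uniform distribution.

\begin{lemma}\label{lem:product}
Let $C$ be a partial permutation program of width at most $W$. Divide the input into intervals and draw them independently, each from a distribution that $\eta$-fools all partial programs of width $W$. Let $s$ and $t$ be vertices in layers that are endpoints of these intervals. Then the probability of going from $s$ to $t$ in $C$ is within $8W\eta$ of its value under the uniform distribution.
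\end{lemma}
\begin{proof}
Let $h(v)$ be the probability of going from $v$ to $t$ under the uniform distribution. Write $h(v\sigma)$ for $h(C[v,\sigma])$, or for $0$ if that edge is missing. For $v$ in a layer before that of $t$, put $\Delta(v)=|h(v0)-h(v1)|$. We claim that $\sum_v\Delta(v)\le8W$.

Pad each layer to $W$ vertices and complete the edges of each label to a bijection. On each vertex $v$ in the layer of $t$, put two pebbles of value $h(v)$, one for each label. Move back one layer at a time, as follows. Send each pebble backwards along the edge with its label, and set its value to $0$ if that edge is not in $C$. Each vertex $v$ now holds the values $h(v0)$ and $h(v1)$. Replace both by their average, which is $h(v)$.

Let $\Phi$ be the sum, over unordered pairs of pebbles, of the larger value. Initially $\Phi\le4W$. Setting a value to $0$ does not increase $\Phi$. Averaging at $v$ lowers the term for the two pebbles at $v$ by $\Delta(v)/2$, and by convexity it does not increase the sum of the other terms. Since $\Phi\ge0$, the claim follows.

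Now fix a vertex at the start of an interval, and regard $h$ as $0$ once the path is cut off. The change in $h$ across the interval is
\[
\sum_{v,\sigma}\mathbf 1[\text{the path visits $v$ and then reads $\sigma$}]\cdot\big(h(v\sigma)-h(v)\big).
\]
It has mean $0$ under the uniform distribution. Each indicator is computed by a partial program of width $W$, and $|h(v\sigma)-h(v)|=\Delta(v)/2$. So under the given distribution, the mean has absolute value at most $\eta\sum\Delta(v)$, summed over the vertices that read a bit of this interval. Summing over the intervals proves the lemma.
\end{proof}

\subsection{The Queries}

By adding bits that the programs ignore, we may assume that $n$ is a power of two. For an integer $W\ge2$, put
\[
\delta=1/W,\qquad\eta=\delta^2/32,\qquad\lambda=\delta^2/48,\qquad J=\lceil\log(8nW^2)\rceil,\qquad T=1+(J+2)\log n.
\]
Choose $W=O(\ep^{-1}\log^2(n/\ep))$ so that $2\delta T\le\ep$.

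For $\ell=1,2,4,\dots,n$, Lemma~\ref{lem:random} gives a multiset $P_\ell\subseteq\zo^\ell$ that $\eta$-fools all partial programs of length $\ell$ and width $W$. It has size at most $R\ell$, where $R=O(W^5\log W)$. We take $P_1=\zo$, and we identify each pool $P_\ell$ with the uniform distribution on it. For $\ell\ge2$ and $\rho\in\{2^{-J},\dots,1/2,1\}$, define the mixture
\[
\mu_{\ell,\rho}=(1-\rho)P_\ell+\rho\,(P_{\ell/2}\times P_{\ell/2}).
\]
Let $D_{\ell,\rho}$ be the concatenation of $n/\ell$ independent blocks drawn from $\mu_{\ell,\rho}$. It is a mixture of the product distributions in Lemma~\ref{lem:product}. So the conclusion of that lemma holds for it, with error $8W\eta=\delta/4$.

\begin{definition}\label{def:broken}
Let $C$ be a partial permutation program of width at most $W$ with at most one accept state, and let $B'\in\F_{n,1}$. We may assume $B'$ has exactly one accept state, by adding an unreachable one if necessary. An \textbf{$\ell$-map} $\varphi$ sends each vertex of $C$ in a layer divisible by $\ell$ to a vertex in the same layer of $B'$. It must send the start state to the start state and the accept state to the accept state.

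A \textbf{segment} $(s,u)$ is a path in $C$ that starts at a vertex $s$ in a layer divisible by $\ell$ and has label $u\in\zo^\ell$. It is \textbf{broken} if $B'[\varphi(s),u]\ne\varphi(C[s,u])$. For a distribution $\mu$ on $\zo^\ell$, let
\[
\beta(C,\mu)=\sum_s\Pr_{u\sim\mu}[(s,u)\text{ is a broken segment of }C],
\]
where the sum runs over the vertices $s$ of all these layers.
\end{definition}

The quantity $\beta$ is linear in $\mu$, and it does not increase when vertices are deleted from $C$.

Consider a segment from $s$ to $t$ whose label has halves $u_0$ and $u_1$. Its \emph{left image} is $B'[\varphi(s),u_0]$. Its \emph{right image} is the unique vertex of $B'$ from which $u_1$ leads to $\varphi(t)$. The segment is broken exactly when its two images differ.

Let $Z=Z(C,B',\varphi)$ be the set of strings $x$ with the following properties: every block of $x$ lies in $P_\ell$ or in $P_{\ell/2}\times P_{\ell/2}$, the program $C$ accepts $x$, and exactly one segment of its path is broken. Although $B'$ has unbounded width, there are few such sets. Indeed, $Z$ is determined by $C$ and the following data for each block:
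\begin{itemize}
\item which segments with labels in $P_\ell$ are broken, which takes at most $WR\ell$ bits;
\item the pattern of equalities among the left images of pairs $(s,u_0)$ and the right images of pairs $(u_1,t)$, for $u_0,u_1\in P_{\ell/2}$. This is a partition of at most $WR\ell$ objects.
\end{itemize}
So for each $\ell$ there are $2^{O(nWR\log(nWR))}$ possible sets $Z$.

Let $Q$ contain $P_n$. For each pair $(\ell,\rho)$, add strings that meet every $Z$ with $D_{\ell,\rho}(Z)\ge\lambda\delta^2/4$. By Lemma~\ref{lem:random}, $O(nW^5R\log(nWR))$ strings per pair suffice. Hence $|Q|\le n\ep^{-10}\polylog(n/\ep)$.

\subsection{Halving the Block Length}

Fix $B,B'\in\F_{n,1}$ such that $B'$ accepts every string of $Q$ that $B$ accepts. For a subprogram $C$ of $B$, let $C^-$ be obtained by deleting the vertices with $\min\{p(v),q(v)\}<\delta$, where $p$ and $q$ are computed in $C$. In the next two lemmas, $C$ has width at most $W$, $\ell\ge2$, and $\varphi$ is an $\ell$-map.

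\begin{lemma}\label{lem:peel}
If $\beta(C,\mu_{\ell,\rho})\le\delta/4$, then $\beta(C^-,\mu_{\ell,\rho})\le\lambda$.
\end{lemma}
\begin{proof}
We first show that $Q$ does not meet $Z=Z(C,B',\varphi)$. Suppose $x\in Q\cap Z$, and let its broken segment go from $s$ to $t$ with label $u$. The earlier segments are unbroken, so on input $x$ the program $B'$ passes through $\varphi(s)$. The later segments are unbroken, so the suffix of $x$ after $u$ is accepted from $\varphi(t)$. Since $B$ accepts $x$, so does $B'$, and thus the same suffix is accepted from $B'[\varphi(s),u]$. There is only one accept state, so these two vertices coincide. This contradicts the segment being broken. By the choice of $Q$, we get $D_{\ell,\rho}(Z)<\lambda\delta^2/4$.

Now take a broken segment of $C^-$, from $s$ to $t$. By Lemma~\ref{lem:product}, a prefix drawn from $D_{\ell,\rho}$ follows $C$ to $s$ with probability at least $3\delta/4$. Its path contains a broken segment of $C$ with probability at most $\beta(C,\mu_{\ell,\rho})\le\delta/4$. So it reaches $s$ through unbroken segments with probability at least $\delta/2$. The same bound holds for a suffix leading from $t$ to the accept state.

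The prefix, the block and the suffix are independent. Moreover, a string of $Z$ determines its broken segment. Summing over the broken segments of $C^-$ gives $D_{\ell,\rho}(Z)\ge\beta(C^-,\mu_{\ell,\rho})\,\delta^2/4$.
\end{proof}

\begin{lemma}\label{lem:midpoint}
If $\beta(C,P_{\ell/2}\times P_{\ell/2})\le\lambda$, then $\varphi$ extends to an $(\ell/2)$-map on $C^-$ with $\beta(C^-,P_{\ell/2})\le\delta/8$.
\end{lemma}
\begin{proof}
Let $u_0,u_1\sim P_{\ell/2}$ be independent. Let $v$ be a vertex of $C^-$ in the middle layer of a block. Let $A_v$ be the event that $u_0$ labels a path of $C$ ending at $v$, and let $A'_v$ be the event that $u_1$ labels a path of $C$ starting at $v$. For uniform strings both events have probability at least $\delta$, because $p(v),q(v)\ge\delta$. Each is a disjoint union of at most $W$ events that the pool $\eta$-fools. So each has probability at least $\delta-W\eta\ge\delta/2$.

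When both events hold, $u_0u_1$ labels a unique segment through $v$. Its left image depends only on $u_0$, and its right image depends only on $u_1$. Let $e_v$ be the probability that both events hold and the images differ. By hypothesis, $\sum_v e_v\le\lambda$.

By averaging over $u_1$, one of the right images, which we take as $\varphi(v)$, satisfies
\[
\Pr[A_v\text{ holds and the left image is not }\varphi(v)]\le2e_v/\delta.
\]
Since $2e_v/\delta\le\delta/4$, with probability at least $\delta/4$ the event $A_v$ holds and the left image is $\varphi(v)$. By independence,
\[
\Pr[A'_v\text{ holds and the right image is not }\varphi(v)]\le4e_v/\delta.
\]
These events cover all broken segments of length $\ell/2$ in $C^-$. Hence $\beta(C^-,P_{\ell/2})\le6\lambda/\delta=\delta/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pools}]
For $\ell=n,n/2,\dots,1$ we construct a subprogram $C$ of $B$ of width at most $W$, and an $\ell$-map with $\beta(C,P_\ell)\le\delta/8$.

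For $\ell=n$, take $C=B^-$. Its first and last layers contain at most the start state and the accept state, so the map is determined. Since $P_n\subseteq Q$, we have $\beta(C,P_n)=0$.

Suppose we have $C$ and an $\ell$-map for some $\ell\ge2$. For $\rho=2^{-J}$,
\[
\beta(C,\mu_{\ell,\rho})\le\delta/8+\rho nW\le\delta/4.
\]
Replace $C$ by $C^-$. By Lemma~\ref{lem:peel}, now $\beta(C,\mu_{\ell,\rho})\le\lambda$. Since $\mu_{\ell,2\rho}\le2\mu_{\ell,\rho}$ pointwise, we get $\beta(C,\mu_{\ell,2\rho})\le2\lambda\le\delta/4$. So we may double $\rho$ and repeat. After $J+1$ replacements we have $\beta(C,\mu_{\ell,1})\le\lambda$. Lemma~\ref{lem:midpoint} then gives the required $(\ell/2)$-map, after one more replacement.

At $\ell=1$ a single broken edge would contribute $1/2$ to $\beta(C,P_1)$. So no edge is broken, and $B'$ accepts every string that $C$ accepts. We applied the operation $C\mapsto C^-$ a total of $T$ times. By Lemma~\ref{lem:prune}, $\Pr[B=1,B'=0]\le\E[B]-\E[C]\le2\delta T\le\ep$.
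\end{proof}

\section{Small Query Sets Can Be Evaded}\label{sec:lower}

\subsection{Rejecting Every Query}

\begin{proposition}\label{prop:reject}
Let $\theta\le1/400$ and $a/\theta\le2^{n/4}$. For every set $Q\subseteq\zo^n$ with $|Q|\le na/(400\theta)^2$, some $B\in\F_{n,a}$ rejects all of $Q$ and has $\E[B]>\theta$.
\end{proposition}
\begin{proof}
Let $W=2^k$ be the largest power of two that is at most $a/(100\theta)$, and let $N=n-2k$. Then $W>a/(200\theta)\ge2a$ and $N\ge n/2\ge10$. Also $|Q|\le nW^2/(4a)$.

Consider the permutation program with state space $\mathbb F_2^k$ that starts at $0$ and adds $x_i$ to coordinate $i\bmod k$. Any $k$ consecutive uniform bits make its state uniform. Let $A$ consist of the $a$ final states reached by the fewest strings of $Q$. At most $|Q|a/W\le NW/2$ strings of $Q$ end in $A$.

There are $2NW$ edges between layers $k$ and $n-k$. Given an assignment $\alpha$ of bits to these edges, let $\alpha(x)\in\mathbb F_2$ be the sum of $\alpha$ along the path of $x$. Let $B_\alpha$ accept $x$ if its path ends in $A$ and $\alpha(x)=1$. Keeping the running sum in one extra bit shows that $B_\alpha\in\F_{n,a}$. The final state is independent of the first $n-k$ bits, so
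\[
\E[B_\alpha]=\frac aW\Pr[\alpha(x)=1]\ge100\theta\cdot\Pr[\alpha(x)=1].
\]
Requiring $B_\alpha$ to reject $Q$ imposes at most $NW/2$ homogeneous linear equations on $\alpha$. These have at least $2^{1.5NW}$ solutions. It suffices to show that fewer assignments than this satisfy $\Pr[\alpha(x)=1]\le1/100$.

Take such an assignment. For each vertex $v$ in layers $k,\dots,n-k$, let $\psi(v)$ be a most likely value of the running sum at $v$. Conditioned on visiting $v$, the sums before and after $v$ are independent. So $\alpha(x)=1$ is at least as likely as the running sum differing from $\psi(v)$. Hence, in each layer, the running sum differs from $\psi$ with probability at most $1/100$.

The edge used at each of these steps is uniformly distributed. It follows that $\alpha(e)=\psi(v)+\psi(v')$ for all but a $1/50$ fraction of the edges $e=(v,v')$. There are $2^{(N+1)W}$ functions $\psi$, and the binary entropy of $1/50$ is less than $0.15$. So the number of such assignments is at most $2^{(N+1)W+0.3NW}\le2^{1.4NW}$.
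\end{proof}

\subsection{Accepting Almost Every Query}

We next build programs that accept most of a given set but few strings overall. For an interval $I\subseteq[n]$, write $x_I$ for the restriction of $x$ to $I$. Strings are counted with multiplicity.

\begin{lemma}\label{lem:absorb}
Let $A,L$ be positive integers, and let $Q$ be a multiset of fewer than $2^L$ strings in $\zo^n$. Let $I,J_1,\dots,J_t$ be consecutive intervals with $|I|=L+2$. For each $j$, let $Q_j\subseteq Q$ be such that the strings of $Q_j$ with any given restriction to $J_j$ have at most $A$ distinct restrictions to $I\cup J_1\cup\dots\cup J_{j-1}$. Then some $G\in\F_{n,tLA}$ has $\E[G]\le1/4$ and accepts every string that lies in at least $L^2$ of the $Q_j$.
\end{lemma}
\begin{proof}
We build a partial permutation program from left to right. Before $I$ it is an idle strand. From then on, unless stated otherwise, each edge used by a string of $Q$ leads to a new vertex of its own, and all other edges are missing. In particular, fewer than $2^L$ values of $x_I$ survive, so $\E[G]\le1/4$. Each vertex has a \emph{generation}, initially $0$, which a new vertex inherits from its parent unless stated otherwise.

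Consider a vertex $v$ at the start of $J_j$ that is not on one of the accepting strands defined below. Call $v$ \emph{ready} if more than half of the strings of $Q$ at $v$ have the same restriction $y_v$ to $J_j$, and one of these strings is in $Q_j$. For each $y$, at most $A$ ready vertices have $y_v=y$. Give them distinct colors in $[A]$.

Let $v$ be ready, with generation $g$ and color $c$. Name it $(j,g,c,y_v)$, and continue its path along $y_v$ using the edges
\[
(j,g,c,\sigma z)\xrightarrow{\ \sigma\ }(j,g,c,z).
\]
Vertices with equal names are identified, and they all have generation $g$. From $(j,g,c,\text{empty string})$, an idle strand leads to an accept state of its own. A string that deviates from these edges goes to a new vertex, of generation $g+1$. Strings that are not on an accepting strand at the end of $J_t$ are rejected.

A name $(j,g,c,z)$ and a label $\sigma$ determine the predecessor. So this is a partial permutation program.

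At a ready vertex, more than half of the strings go on to be accepted, and the rest move to the next generation. So at most $|Q|/2^g$ strings ever reach generation $g$, and only the generations $0,\dots,L-1$ occur. Hence there are at most $tLA$ accept states.

Finally, let $x\in Q$ be rejected, and consider an index $j$ with $x\in Q_j$. If the vertex of $x$ at the start of $J_j$ is ready, then the generation of $x$ increases. This happens at most $L-1$ times. Otherwise, at most half of the strings at that vertex agree with $x$ on $J_j$, so the number of strings sharing a vertex with $x$ is at least halved. That number can grow only in an interval where $x$ changes generation, so it is halved at most $L-1$ times per generation. Therefore $x$ lies in at most $(L-1)+L(L-1)<L^2$ of the $Q_j$.
\end{proof}

\begin{proposition}\label{prop:accept}
Let $r\ge1$ and $L\ge2$ be integers with $L+2\le n\le2^L$. Let $Q$ be a multiset of fewer than $2^L$ strings in $\zo^n$. There is a permutation branching program $G$ with at most $2^{L/r}L^{O(r)}$ accept states and $\E[G]\le1/4$ that rejects at most an $n^{1/r-1}L^{O(r^2)}$ fraction of $Q$.
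\end{proposition}
\begin{proof}
Let $A=\lceil2^{L/r}\rceil$ and $k=L^{2r}$. Let $h$ be the largest integer with $k^h(L+2)\le n$, so that $h\le L$. Arrange the first $k^h(L+2)$ positions in a $k$-ary tree of intervals, of depth $h$, whose leaves have length $L+2$.

For $x\in Q$, let $N_x(J)$ be the number of strings of $Q$ that agree with $x$ on $J$. Call a child $J$ of a node $P$ \emph{revealing for $x$} if $N_x(J)\le A\cdot N_x(P)$. Along a path from the root, $N_x$ is nondecreasing and stays in $[1,A^r)$. So each path has fewer than $r$ steps to non-revealing children.

Given a leaf $I$, let $J_1,\dots,J_t$ be the right siblings of $I$ and of its ancestors, from left to right. Then $t\le hk$. Let $Q_j$ consist of the strings for which $J_j$ is revealing. Among the strings with a given restriction to $J_j$, each one in $Q_j$ agrees on the parent of $J_j$ with at least a $1/A$ fraction. So those in $Q_j$ have at most $A$ distinct restrictions to the parent. The parent contains $I,J_1,\dots,J_{j-1}$, so Lemma~\ref{lem:absorb} applies. It gives a program $G_I$ with at most $hkLA$ accept states.

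Fix $x\in Q$, and suppose $G_I$ rejects $x$. Then fewer than $L^2$ of the $J_j$ are revealing for $x$. So whenever the path from the root to $I$ steps to a revealing child, it steps to one of the $L^2$ rightmost revealing children. The depths and choices of the other steps can be specified in at most $(hk+1)^r$ ways. Hence $G_I$ rejects $x$ for at most
\[
(hk+1)^rL^{2h}=(hk+1)^r(k^h)^{1/r}
\]
leaves $I$. Averaging over the $k^h>n/(k(L+2))$ leaves gives a program $G_I$ as claimed.
\end{proof}

\section{Putting It All Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:adaptive}. For the lower bound we use the fact that samplers yield hitting sets, as in~\cite{PV22}. Let $Q$ be the set of queries made on the all-zero function. If $|Q|\le n/(800\ep)^2$, then Proposition~\ref{prop:reject} with $a=1$ and $\theta=2\ep$ gives a program $B$ that rejects $Q$ and has $\E[B]>2\ep$. The sampler returns the same value on $B$ and on the all-zero function, so it errs on one of them.
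\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
Apply Lemma~\ref{lem:forcing} to the smaller of the sets given by Proposition~\ref{prop:pools} and by Proposition~\ref{prop:stars}, the latter with $a=1$ and with $\ep/3$ in place of $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The upper bound follows from Proposition~\ref{prop:stars} and Lemma~\ref{lem:forcing}. For the lower bounds, let $r$ be a sufficiently large constant depending on $\gamma$. Write each input as $x'x''$, where $x'$ has length $\lfloor n/2\rfloor$. At least one query is always needed, so by adjusting $c$ we may assume that the bound to be proved is large.

\emph{Part 1.} Suppose the sampler makes $m<n^2$ queries on the all-one function. Apply Proposition~\ref{prop:accept} to the multiset of their second halves, with $L=\lceil2\log n\rceil$. The resulting program $G$ has fewer than $a$ accept states, and it rejects at most $mn^{2/r-1}$ of these second halves.

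Suppose this number is less than $\lfloor n/2\rfloor$. Then some nonzero parity vanishes on the first halves of the corresponding queries. Let $B$ compute this parity on $x'$. If the result is $0$, it accepts along an idle strand. Otherwise it runs $G$ on $x''$. Then $B\in\F_{n,a}$ accepts every query, but $\E[B]\le5/8$. This is impossible for a $\frac18$-sampler. So $m=\Omega(n^{2-2/r})$.

\emph{Part 2.} Let $N=n^2a/\ep^2$ and $L=\lceil\log N\rceil$. The hypotheses give $a\ge N^{\gamma/(\gamma+2)}$ and $L\le2\log n+n/5+1$. In particular $n$ is large, and $L+2\le n/2$. Suppose the query set has size $m<N$. Apply Proposition~\ref{prop:accept} to the multiset of second halves. The resulting program $G$ has at most $N^{2/r}\le a$ accept states, and it rejects at most $mN^{2/r}/n$ of the second halves. Put $a'=\lfloor a/N^{2/r}\rfloor$, and suppose that
\[
\frac{mN^{2/r}}{n}\le\frac{\lfloor n/2\rfloor\,a'}{(1200\ep)^2}.
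\]
Proposition~\ref{prop:reject}, with $\theta=3\ep$, then gives $H\in\F_{\lfloor n/2\rfloor,a'}$ with $\E[H]>3\ep$ that rejects the first half of every query whose second half $G$ rejects.

Let $B_1(x)=H(x')$ and $B_2(x)=H(x')G(x'')$. Attaching an idle strand, or a copy of $G$, to each accept state of $H$ shows that both lie in $\F_{n,a}$. They agree on every query, yet
\[
\E[B_1]-\E[B_2]\ge\tfrac34\E[H]>2\ep.
\]
This is a contradiction. Hence $m=\Omega(N^{1-4/r})$.
\end{proof}

\begin{thebibliography}{CHLTW23}

\bibitem[Ang82]{Ang82} D.~Angluin. Inference of reversible languages. \emph{Journal of the ACM}, 29(3), 1982.

\bibitem[BHPP22]{BHPP22} A.~Bogdanov, W.~M. Hoza, G.~Prakriya, and E.~Pyne. Hitting sets for regular branching programs. In \emph{CCC}, 2022.

\bibitem[BRRY14]{BRRY14} M.~Braverman, A.~Rao, R.~Raz, and A.~Yehudayoff. Pseudorandom generators for regular branching programs. \emph{SIAM Journal on Computing}, 43(3), 2014.

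\bibitem[CDG26]{CDG26} G.~Cohen, D.~Doron, and N.~Goldgraber. A forward--backward weight analysis of INW for permutation branching programs. arXiv:2607.18168, 2026.

\bibitem[CH22]{CH22} K.~Cheng and W.~M. Hoza. Hitting sets give two-sided derandomization of small space. \emph{Theory of Computing}, 18(21), 2022.

\bibitem[CHLTW23]{CHLTW23} L.~Chen, W.~M. Hoza, X.~Lyu, A.~Tal, and H.~Wu. Weighted pseudorandom generators via inverse analysis of random walks and shortcutting. In \emph{FOCS}, 2023.

\bibitem[CW26]{CW26} K.~Cheng and R.~Wu. Weighted pseudorandom generators for read-once branching programs via weighted pseudorandom reductions. In \emph{SODA}, 2026.

\bibitem[HPV21]{HPV21} W.~M. Hoza, E.~Pyne, and S.~Vadhan. Pseudorandom generators for unbounded-width permutation branching programs. In \emph{ITCS}, 2021.

\bibitem[LMSS01]{LMSS01} M.~Luby, M.~Mitzenmacher, M.~A. Shokrollahi, and D.~Spielman. Efficient erasure correcting codes. \emph{IEEE Transactions on Information Theory}, 47(2), 2001.

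\bibitem[MG82]{MG82} J.~Misra and D.~Gries. Finding repeated elements. \emph{Science of Computer Programming}, 2(2), 1982.

\bibitem[Ope26]{OAI26} OpenAI. Exact derandomization of logarithmic space: L = RL = BPL. Preprint, github.com/openai/math, 2026.

\bibitem[PV21]{PV21} E.~Pyne and S.~Vadhan. Pseudodistributions that beat all pseudorandom generators. In \emph{CCC}, 2021.

\bibitem[PV22]{PV22} E.~Pyne and S.~Vadhan. Deterministic approximation of random walks via queries in graphs of unbounded size. In \emph{SOSA}, 2022. arXiv:2111.01997.

\bibitem[Sta83]{Sta83} J.~R. Stallings. Topology of finite graphs. \emph{Inventiones Mathematicae}, 71, 1983.

\end{thebibliography}

\appendix
\section{Random Sets for Bounded Width}\label{app:random}

We record the standard uses of the probabilistic method needed above.

\begin{lemma}\label{lem:random}
Let $w\ge2$.
\begin{enumerate}
\item Up to renaming vertices, there are $2^{O(nw\log w)}$ partial programs of length $n$ and width at most $w$.
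\item Suppose $K\ge2$ sets each have probability at least $\theta$ under a distribution $D$. Then some set of $O(\log(K)/\theta)$ points meets all of them.
\item Some multiset of $O(nw\log(w)/\eta^2)$ strings $\eta$-fools all partial programs of length $n$ and width at most $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of the at most $2nw$ edges is missing or has one of $w$ heads. The vertex sets, start state and accept states take $O(nw)$ further bits to describe. This proves the first part.

For the second part, $m$ independent samples from $D$ miss one of the sets with probability at most $Ke^{-\theta m}$. For the third part, Hoeffding's inequality shows that $m$ uniform samples fail to $\eta$-fool a fixed program with probability at most $2e^{-2\eta^2m}$. A union bound over the programs counted in the first part completes the proof.
\end{proof}

\end{document}
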